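\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\define}[1]{\textup{\textbf{\boldmath{#1}}}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\VR}{\mathsf{VR}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\title{The Degree-Rips Complexes of a Manifold with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The degree-Rips bifiltration is used to find the shape of data that contain outliers, but its stability theory does not say at which parameters its homology can be trusted. Rolle located the topological signal for an annulus with uniform outliers, and asked for a more general picture. We consider a random sample from a $d$-dimensional submanifold of Euclidean space, to which an adversary adds outliers. For each $j\geq 1$ we find an explicit boundary curve in the parameter space, valid at small scales. Above the curve, degree-Rips recovers the rational homology of the manifold, and the persistent homology of the density, in degrees up to $j$. Below it, for the uniform density, positive codimension and $j\leq d$, a false class can be created with $2j+2$ outliers. The bounds are non-asymptotic and do not depend on the ambient dimension. They show that the number of neighbours needed in degree $j$ is $\big(\frac{2j+2}{j+2}\big)^{d/2}\log n$, up to a factor polynomial in $d$. Such samples are far too sparse for reconstruction theorems based on the Hausdorff distance. The proof moves cycles, by increasing a determinant, into subcomplexes where Garland's method applies.
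\end{abstract}

\section{Introduction}

\subsection{Background}

Let $Y$ be a finite metric space. Its degree-Rips complex $\DR(Y)(s,k)$ \cite{lesnick-wright} is obtained by discarding each point that has fewer than $k$ points of $Y$ within distance $s$, and taking the Vietoris--Rips complex of the rest at scale $s$. The purpose of $k$ is to remove outliers. In homological degree zero, this construction underlies several standard clustering algorithms \cite{cdkl,rolle-scoccola}.

Blumberg--Lesnick \cite{blumberg-lesnick} proved that adding a few outliers changes degree-Rips by an interleaving that triples $s$, and that the factor $3$ cannot be improved. They also found that this theorem explains little of the robustness seen in experiments, and they proposed homology inference as a finer tool. Rolle \cite{rolle} carried out this proposal for their test case, an annulus with uniform outliers, by computing the limit objects. In his answer, a sequence of curves divides the $(s,k)$-plane into regions, and one region carries the signal. He asked how to locate the signal in more general settings, in part as a guide to choosing one-parameter slices.

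There are two difficulties. First, degree-Rips uses the same $s$ to count neighbours and to draw edges. So it keeps outliers whose distance from the underlying shape is comparable to $s$, and these can form cycles. Second, the sample must be dense enough to fill in small cycles. The usual arguments ask for a sample point in every ball of radius $cs$, for a small constant $c$. In dimension $d$, this means about $c^{-d}\log n$ neighbours per point. In this paper we determine the true cost of both difficulties, and how they combine.

\subsection{Homology inference with adversarial outliers}

Let $M\subseteq\bbR^D$ be a smooth submanifold of dimension $d\geq1$, closed as a subset and without boundary. Let $f$ be a bounded probability density on $M$. We say that $(M,f)$ is \define{regular at scale $S$} if $M$ has reach at least $S$ and the logarithm of
\[
	\tilde f=\max(f,\,4^{-d}\sup f)
\]
is $1/S$-Lipschitz. Every Lipschitz density on a compact $M$, or on $M=\bbR^d$, is regular at some scale. Let $X$ consist of $n$ independent points drawn from $f$. Write $\omega_d$ for the volume of the unit $d$-ball, and put
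\[
	F_s=n\,\omega_d\,s^d f, \qquad K(s)=\sup F_s .
\]
Thus $F_s(x)$ is roughly the expected number of sample points within distance $s$ of $x\in M$. The boundary curves are
\[
	\varphi_j(s,L)=\Big(\theta_j\,K(s)^{2/d}+L^{2/d}\Big)^{d/2},
	\qquad\text{where}\quad
	\theta_j=\frac{\min(j,d)}{2\min(j,d)+2}.
\]
Homology has rational coefficients unless we say otherwise.

\begin{theorem}\label{main}
For each $j\geq1$ there is a constant $C$, depending only on $j$, with the following property. Let $(M,f)$ be regular at scale $S$, let $\eps,\delta\in(0,\frac12)$, and put $L=(d/\eps)^C\log(n/\delta)$. With probability at least $1-\delta$, the statements below hold for every $s\leq(\eps/d)^CS$ with $K(s)\geq L$, every finite set $\mathcal O\subset\bbR^D$, and every $i\leq j$. Let $m$ be the largest number of points of $\mathcal O$ in a ball of radius $s$, and put
\[
	k_0=(1+\eps)\,\varphi_j(s,L)+m .
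\]
\begin{enumerate}
\item[(a)] If $k_0\leq k\leq(1-\eps)\inf F_s$, then nearest-point projection induces an isomorphism
\[
	H_i\,\DR(X\cup\mathcal O)(s,k)\cong H_i(M).
\]
\item[(b)] Write $k^-=(1-\eps)k-m$. There are maps, natural in $k$,
\begin{align*}
	H_i\,\DR(X\cup\mathcal O)(s,k)&\to H_i\{F_s>k^-\} &&\text{for } k\geq k_0,\\
	H_i\{F_s>k\}&\to H_i\,\DR(X\cup\mathcal O)(s,k^-) &&\text{for } k^-\geq k_0,
\end{align*}
whose composites, whenever they are defined, are the maps induced by inclusion.
\end{enumerate}
\end{theorem}

Projection commutes with the inclusions of degree-Rips complexes, so these inclusions induce isomorphisms throughout the region in (a). Part (b) says that, above the curve, degree-Rips is interleaved with the superlevel filtration of the density, with no change in $s$. The outliers may be chosen after seeing $X$, and only their number per ball is restricted. The next theorem shows that the curve is in the right place.

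\begin{theorem}\label{converse}
The constant $C$ can be chosen so that the following also holds. In the setting of Theorem~\ref{main}, let $M$ be compact, let $f$ be uniform, and let $j\leq d<D$. Fix $s\leq(\eps/d)^CS$, and suppose that
\[
	k_1=(1-\eps)\min\Big(K(s),\ \varphi_j\big(s,\tfrac1{20}\log n\big)\Big)
\]
is at least $L$. With probability at least $1-\delta$, there is a set $\mathcal O$ of $2j+2$ points supporting a cycle that is non-zero in $H_j\,\DR(X\cup\mathcal O)(s,k)$ for all $k\leq k_1$, and that projects to zero in $H_j(M)$.
\end{theorem}

The formula for $\varphi_j$ has a simple meaning. An outlier with $k$ neighbours in $X$ sees a disc in $M$ of squared radius about $s^2(k/K)^{2/d}$. If $j+1$ such outliers form a regular simplex of side $s$, the intersection of their discs has squared circumradius $s^2\big((k/K)^{2/d}-\theta_j\big)$. A disc of this size is expected to contain $L$ sample points exactly when $k=\varphi_j(s,L)$. Theorem~\ref{main} says that there is no other obstruction.

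Here are three consequences, for uniform $f$, small $\eps$, and $m$ small compared to $k$.

\emph{Large samples.} If $d$ is fixed and $K(s)/\log n\to\infty$, the region in which the homology is correct, wherever the outliers are placed, is $\theta_j^{d/2}<k/K(s)<1$. For a curve the critical ratio is $\frac12$. For a surface it is $\frac14$ in degree one and $\frac13$ in degree two.

\emph{Slices.} In the same regime, fix $k$ and vary $s$. The signal appears at the scale $s_k$ where $K(s_k)=k$, and it is safe from outliers until $s_k/\sqrt{\theta_j}$. This is $2s_k$ in degree one and, for $d\geq2$, it is $\sqrt3\,s_k$ in degree two. It always exceeds $\sqrt2\,s_k$.

\emph{High dimension.} Up to a factor polynomial in $d$, the region in (a) opens when $K(s)$ reaches $(1-\theta_j)^{-d/2}\log n$. This is $(4/3)^{d/2}\log n$ in degree one and $(3/2)^{d/2}\log n$ in degree two. If $\log n$ is polynomial in $d$, then at this density a typical ball of radius $s/\sqrt2$ centred on $M$ contains no sample point. Most of the work in this paper goes into this regime.

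\subsection{Related work}

The closest inference result is due to Kerber--Razanaparany \cite{kerber-razanaparany}, building on Balakrishnan et al.\ \cite{balakrishnan}. They treat the degree-\v Cech complex of a uniform sample of a manifold with uniform random clutter. They recover the homotopy type when $k$ lies between roughly $0.91^d$ and $0.98^d$ times the degree of an inlier. Reconstruction theorems for Vietoris--Rips complexes \cite{hausmann,latschev,attali-lieutier-salinas,majhi}, and their versions for filtered spaces \cite{cgos,oudot-waas}, assume that the data are close to the shape in the Hausdorff or Gromov--Hausdorff distance. Together with estimates of degrees, they give statements like Theorem~\ref{main} in a smaller region. Jung's constant $\sqrt{\theta_d}$ already plays a role in several of them. Kahle \cite{kahle-geometric} proved connectivity results for random Vietoris--Rips complexes in fixed dimension. The growth of $k$ with $d$ was studied for clustering by Chaudhuri et al.\ \cite{cdkl}.

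Kahle \cite{kahle-flag} applied Garland's method \cite{garland,ballmann-swiatkowski} to random flag complexes, and Adhikari et al.\ \cite{aabr} proposed applying it to Vietoris--Rips complexes. Liu--Mohanty--Schramm--Yang \cite{lmsy} proved that the vertex links of random geometric $2$-complexes on high-dimensional spheres can have second eigenvalue below $\frac12$. Lemma~\ref{rim-complex} extends this phenomenon to all degrees, for a suitable subcomplex. The main new step is the passage from that subcomplex to the whole Vietoris--Rips complex, in Lemmas~\ref{optimal} and~\ref{exchange}.

\section{Preliminaries}

Balls $B(x,s)$ are open and Euclidean. A complex is \define{$q$-acyclic} if its reduced homology vanishes in degrees $-1,\dots,q$; so $(-1)$-acyclic means non-empty. All chain complexes are augmented. We allow the empty simplex, and $|\sigma|$ is the number of vertices of $\sigma$.

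\begin{definition}
Let $Y$ be a finite subset of Euclidean space. The \define{Vietoris--Rips complex} $\VR(Y)(s)$ consists of the subsets of $Y$ of diameter less than $s$. For a real number $k$, the \define{degree-Rips complex} is $\DR(Y)(s,k)=\VR(\{y\in Y:|Y\cap B(y,s)|\geq k\})(s)$.
\end{definition}

We use three standard tools. By the \define{second eigenvalue} of a graph without isolated vertices we mean the second largest eigenvalue, with multiplicity, of its random walk. It is less than $1$ exactly when the graph is connected.

\begin{theorem}[Garland, Ballmann--\'Swi\k{a}tkowski \cite{garland,ballmann-swiatkowski}; see \cite{kahle-flag}]\label{garland}
Let $l\geq2$, and let $W$ be a finite pure complex of dimension $l-1$. If the link of every simplex with $l-2$ vertices has second eigenvalue less than $1/(l-1)$, then $\tilde H_{l-2}(W)=0$.
\end{theorem}

The second tool is the matrix Chernoff inequality. Let $\xi_1,\dots,\xi_n$ be independent random vectors in a separable Hilbert space, with $\|\xi_i\|^2\leq B$ and $\|\sum\bbE\,\xi_i\otimes\xi_i\|\leq A$. Then, for $0<w\leq1$,
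\begin{equation}\label{chernoff}
	\Pr\Big(\big\|\textstyle\sum\xi_i\otimes\xi_i\big\|>(1+w)A\Big)\leq 2(n+1)\,e^{-w^2A/3B}.
\end{equation}
This follows from \cite[Theorem 7.2.1]{tropp} by finite-dimensional approximation. Indeed, the bound is trivial if $wA<B$. Otherwise, the mean is dominated by an operator of norm $A$ and trace at most $(n+1)A$.

The third tool concerns the unit sphere of $\bbR^{d'}$, where $d'\geq3$. Consider the operator that averages a function over the points having inner product $y$ with a given point. It acts on spherical harmonics of degree $a$ by the scalar $P_a(y)=\bbE\,(y+\mathrm i\zeta\sqrt{1-y^2})^a$, where $\zeta$ is a coordinate of a uniform unit vector in $\bbR^{d'-1}$ \cite[Chapter 2]{atkinson-han}. Hence
\begin{equation}\label{gegenbauer}
	P_1(y)=y,\qquad |P_a(y)|\leq y^2+\frac{1-y^2}{d'-1}\quad\text{for } a\geq2 .
\end{equation}

We also need to know that sampling preserves a spectral gap. The method of the following proof, decoupling followed by matrix concentration, is a known one for kernel matrices; see for example \cite{krm}. We give the details because we cannot afford to lose a constant factor.

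\begin{lemma}\label{sampling}
Let $\kappa$ be a symmetric $\{0,1\}$-valued kernel on a standard probability space. Let $0<P\leq1$, $0<w\leq\frac1{100}$ and $w\leq\lambda\leq1$. Suppose that $|\int\kappa(x,\cdot)-P|\leq wP$ for all $x$, and that the integral operator with kernel $\kappa-P$ has norm at most $\lambda P$. Form the graph defined by $\kappa$ on $n\geq1$ independent points. With probability at least $1-Cn^2e^{-w^5nP/C}$, it has no isolated vertex and its second eigenvalue is at most $\lambda+Cw$. Here $C$ is absolute.
\end{lemma}

\begin{proof}
We may assume that $w^5nP\geq1$. By the scalar Chernoff bound, we may restrict to the event that all degrees lie within $3wnP$ of $nP$. Put $h=\kappa-P$. Let $H$ be the matrix with zero diagonal and other entries $h(x_i,x_{i'})$.

Fix a partition of the indices into parts of sizes $n_1$ and $n_2$, and consider the corresponding $n_1\times n_2$ block of $H$. The functions $h(x,\cdot)$ have squared $L^2$-norm at most $3P$. Apply \eqref{chernoff} to them, for $x$ in the first part, with $A_1=(n_1+wn)\lambda^2P^2$. Their Gram matrix then has norm at most $(1+w)A_1$. Given the first part, the columns of the block are independent, and this Gram matrix is their second moment. Replace by zero each column of squared norm greater than $3nP$. This decreases the second moment, and changes nothing on our event. Apply \eqref{chernoff} to the columns, with $A_2=(1+w)(n_2+wn)A_1$. We find that the block has norm at most
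\[
	\sqrt{(1+w)A_2}\leq\tfrac12(1+w)(1+2w)\lambda nP,
\]
except with probability $4(n+1)e^{-w^5nP/9}$.

By Markov's inequality, with the stated probability this bound fails for at most a fraction $1/n$ of all partitions. Every block has norm at most $n$. Now $H$ is twice the average, over all partitions, of the symmetric matrix made of the block and its transpose. So $\|H\|\leq(\lambda+Cw)nP$. For $\xi\perp\one$, the adjacency matrix $A$ satisfies $\xi^TA\xi\leq\xi^TH\xi$. The Courant--Fischer theorem and the lower bound on the degrees finish the proof.
\end{proof}

\section{The Vietoris--Rips complexes of a sampled lens}\label{lenses}

The common neighbours of a simplex of outliers lie in an intersection of balls. In this section we show that a sparse sample of such an intersection has no homology in the relevant degrees.

Fix $j\geq1$. Let $\eta>0$ be smaller than a suitable constant depending on $j$, and let $d,R,\rho,r$ satisfy
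\[
	d\leq\eta^{-1},\qquad \eta^{-1/2}\leq R\leq\eta^{-1},\qquad \rho^2\geq\eta,\qquad r^2=\rho^2+\theta_j+2\eta\leq1 .
\]
In this section, $C$ denotes constants that depend only on $j$. We write $O^*(x)$ for a quantity bounded in norm by $\eta^{-C}x$.

\begin{definition}
Let $0\leq t\leq j+1$. A \define{lens of order $t$} is an intersection $I=\bigcap_{i=0}^tB(c_i,r_i)$ in $\bbR^d$, where $c_0=0$, $r_0=R$, and
\[
	|c_i|<R,\qquad r\leq r_i\leq1,\qquad |c_i-c_{i'}|^2\leq1+2\eta\qquad\text{for } i,i'\geq1 .
\]
We write $\bar I$ for the intersection of the closed balls, and $V=V(I)$ for the linear span of the centres.
\end{definition}

\begin{proposition}\label{lens-acyclic}
Let $I$ be a lens of order $t$, and let $\delta\in(0,\frac12)$. Let $Z$ consist of $N$ independent uniform points of $B(0,R)$, where $N(\rho/R)^d\geq\eta^{-C}\log(1/\delta)$. Then $\VR(Z\cap I)(1)$ is $(j-t)$-acyclic with probability at least $1-\delta$.
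\end{proposition}

The idea is that, in high dimension, most of the volume of a lens lies near a sphere, which we call its rim. Most simplices lie near the rim and are almost regular. Garland's criterion holds for these simplices, by a narrow margin, but we have no such control over the links of the others. We will therefore remove the other simplices from a given cycle, one face at a time. We start by finding the rim.

\begin{lemma}\label{rim}
For each lens $I$ of order $t$ there are $p\in V$ and $v=v(I)\in[\rho^2,R^2]$ such that:
\begin{enumerate}
\item[(i)] $|z-p|^2\leq v$ for all $z\in\bar I$;
\item[(ii)] $|p-c_i|^2+v\leq r_i^2$ for all $i$.
\end{enumerate}
Put $e=\min(1,2v)$, $b=v-e/2$ and $b_i=b/(1+2ib)$. If $d\geq j$, $l\geq1$ and $t+l\leq j+2$, then
\begin{enumerate}
\item[(iii)] $e/2+b_{l-1}\geq\rho^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ maximize $\min_i(r_i^2-|p-c_i|^2)$, and let $v$ be the maximum. This gives (ii) and $v\leq R^2$. The point $p$ is a convex combination $\sum\lambda_ic_i$ of centres that attain the minimum, and by Carath\'eodory's theorem at most $d+1$ of them are needed. So $\sum\lambda_i(r_i^2-|z-c_i|^2)=v-|z-p|^2$ for all $z$, which gives (i).

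If $t=0$ then $v=R^2$. If $t\geq1$ then $\sum_{1\leq i<i'}\lambda_i\lambda_{i'}\leq\theta_{t-1}$, and so
\begin{align*}
	v&=\sum_i\lambda_ir_i^2-\sum_{i<i'}\lambda_i\lambda_{i'}|c_i-c_{i'}|^2\\
	&\geq\lambda_0^2R^2+(1-\lambda_0)r^2-(1+2\eta)\theta_{t-1}
	\ \geq\ r^2-\theta_{t-1}-2\eta\ \geq\ \rho^2 .
\end{align*}
Here we used $\lambda_0^2R^2-\lambda_0\geq-1/(4R^2)\geq-\eta$.

If $b=0$, then (iii) says that $v\geq\rho^2$. If $b>0$, then $e=1$, and (iii) says that $b_{l-1}\geq\frac1{2j+2}-a$, where $a=1-r^2+2\eta\geq2\eta$. For $t\geq1$, the display gives $b\geq\frac1{2t}-a$. The map $b\mapsto b_{l-1}$ is increasing and $1$-Lipschitz, so $b_{l-1}\geq\frac1{2(t+l-1)}-a$, as required. For $t=0$ we have $1/b\leq2\eta$, so $b_{l-1}\geq\frac1{2j+2+2\eta}\geq\frac1{2j+2}-a$.
\end{proof}

Let $\Gamma_l$ be the $l\times l$ matrix $\frac e2\Id+b\,\one\one^T$. It is the Gram matrix of $l$ vectors with squared lengths $v$ and pairwise squared distances $e$. Its eigenvalues are at least $e/2\geq\eta$. The squared distance from one of these vectors to the span of $i$ others is $\det\Gamma_{i+1}/\det\Gamma_i=e/2+b_i$.

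\begin{definition}
For $w>0$, the \define{rim complex} $W(I,w)$ is the following flag complex. Its vertices are the points $z\in Z\cap I$ with $\dist(z,V)^2>v-w^2$. Two vertices are adjacent if their squared distance lies in the interval $J=(e-w^2,\ \min(1,e+w^2))$.
\end{definition}

\begin{lemma}\label{rim-complex}
Let $d\geq2j+3$, let $I$ be a lens of order $t$, and let $l\geq1$ with $t+l\leq j+2$. Let $w\leq\eta^A$, where $A$ is large enough in terms of $j$. Then $\tilde H_{l-2}(W(I,w))=0$, except with probability at most $CN^C\exp(-w^CN(\rho/R)^d)$.
\end{lemma}

\begin{proof}
Write $\pi$ for the projection to $V$, and let $U=\{z\in I:\dist(z,V)^2>v-w^2\}$. By Lemma~\ref{rim}(i), $|\pi z-p|<w$ on $U$. Call a subset $\nu\subset U$ a clique if its squared distances lie in $J$. The Gram matrix of the projection of a clique to $V^\perp$ is $\Gamma_{|\nu|}+O^*(w^2)$. Let $U_\nu$ be the set of points of $U$ adjacent to all of $\nu$. Let $\pi_\nu$ be the projection to $V_\nu=V+\operatorname{span}\nu$, and let $d'$ be the codimension of $V_\nu$. Membership of $z$ in $U_\nu$ depends only on the pair $(\pi_\nu z,|z|^2)$, which we call the type of $z$.

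We first show that, for every clique with $|\nu|\leq l-1$,
\begin{equation}\label{volume}
	\operatorname{vol}U_\nu\geq w^C\omega_d\,\rho^d .
\end{equation}
The quantities $\pi z$, $|z|^2$ and $|z-z'|^2$ for $z'\in\nu$ are affine coordinates on the space $V_\nu\times\bbR$ of types, with Jacobian $O^*(1)$. In these coordinates, consider the region
\[
	|\pi z-p|<\frac{w^2}{100R},\qquad
	\frac{w^2}3<|p|^2+v-|z|^2<\frac{2w^2}3,\qquad
	|z-z'|^2\in J\ \text{ for } z'\in\nu .
\]
It has volume at least $w^C$ in $V_\nu\times\bbR$. By Lemma~\ref{rim}(ii), every point with such a type belongs to $U_\nu$. On this region, $|z|^2-|\pi_\nu z|^2$ is a Schur complement in a matrix $\Gamma_{|\nu|+1}+O^*(w^2)$. So it equals $e/2+b_{|\nu|}+O^*(w^2)$, which is at least $(1-1/d)\rho^2$ by Lemma~\ref{rim}(iii). Lebesgue measure pushes forward to the space of types with density $\frac12d'\omega_{d'}(|z|^2-|\pi_\nu z|^2)^{d'/2-1}$. Since $\omega_{d'}\geq2^{d'-d}\omega_d$ and $\rho\leq1$, we obtain \eqref{volume}. Taking $\nu=\emptyset$ settles the case $l=1$.

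Now let $l\geq2$ and $|\nu|=l-2$, so that $d'\geq d-j\geq l+1$. Write a uniform point of $U_\nu$ as $z=\pi_\nu z+\ell(z)\xi$, where $\xi$ is a unit vector of $V_\nu^\perp$. Then $\xi$ is uniform and independent of the type. Our description of the Gram matrices shows that $\ell(z)^2=e/2+b_{l-2}+O^*(w^2)$ and $|\pi_\nu z-\pi_\nu z'|^2=O^*(w^2)$ for $z,z'\in U_\nu$. So, given their types, $z$ and $z'$ are adjacent exactly when $\langle\xi,\xi'\rangle$ lies in a certain interval of length $|J|/(2\ell(z)\ell(z'))$. This interval lies within $O^*(w^2)$ of
\[
	\chi=\frac{b_{l-2}}{e/2+b_{l-2}}=\frac{2b}{1+2(l-1)b},
	\qquad\text{and}\qquad 0\leq\chi\leq\frac1{l-1}-\eta^C .
\]
The density of $\langle\xi,\xi'\rangle$ is proportional to $(1-y^2)^{(d'-3)/2}$, which is constant on this range up to a factor $1+O^*(w^2)$. Hence there is $P$ such that, for every pair of types, the probability of adjacency is $(1+O^*(w^2))P$.

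Let $\kappa$ be the adjacency kernel on $U_\nu$, and decompose $L^2(U_\nu)$ according to the degree of spherical harmonics in $\xi$. On each summand, $\kappa-P$ acts through a kernel on the probability space of types. Its norm there is at most the supremum of the absolute value of that kernel. In degree zero this is $O^*(w^2)P$. In positive degrees, \eqref{gegenbauer} bounds it by
\[
	\Big(\max\Big(\chi,\ \chi^2+\frac{1-\chi^2}{l}\Big)+O^*(w^2)\Big)P .
\]
Both terms of the maximum increase with $\chi$, and both equal $1/(l-1)$ at $\chi=1/(l-1)$. So $\kappa-P$ has norm at most $\lambda P$, with $\lambda=1/(l-1)-\eta^C$ for a constant $C$ independent of $A$.

Condition on $l-2$ points of $Z$ that form a clique $\nu$. Given their number $n'$, the points of $Z$ in $U_\nu$ are independent and uniform. By \eqref{volume}, applied to $\nu\cup\{z\}$ for any $z\in U_\nu$, and the Chernoff bound, we have $n'P\geq w^CN(\rho/R)^d$ outside an event of the permitted probability. Apply Lemma~\ref{sampling}, and take a union bound over the at most $N^{l-2}$ choices of $\nu$. We find that the graph on $Z\cap U_\nu$ always has no isolated vertex, and has second eigenvalue less than $1/(l-1)$. So the $(l-1)$-simplices of $W(I,w)$ generate a subcomplex that contains all $(l-2)$-simplices and satisfies the hypothesis of Theorem~\ref{garland}.
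\end{proof}

We now define the function that will guide a cycle to the rim. Assume $d\geq2j+3$. Fix a lens $I$ of order $t$ and a degree $q$ with $0\leq q\leq j-t$. For a tuple $\sigma$ of points, let $\det\sigma$ be the Gram determinant of its projection to $V(I)^\perp$. Almost surely this is positive for every set of at most $q+2$ points of $Z$.

Let $\tau$ be a simplex of $\VR(Z\cap I)(1)$ with $0\leq|\tau|\leq q+1$, and put $l=q+2-|\tau|$. Then $I_\tau=I\cap\bigcap_{x\in\tau}B(x,1)$ is a lens of order $t+|\tau|$, and $t+|\tau|+l\leq j+2$. A \define{completion} of $\tau$ is an $l$-tuple $\nu$ of points of $\bar I_\tau$ with pairwise distances at most $1$. Its points need not belong to $Z$. Put
\[
	\Phi(\tau)=\max\{\log\det(\tau\cup\nu):\nu\text{ is a completion of }\tau\}.
\]
In the next two lemmas, $p$, $v$, $e$, $b$ and $\Gamma_l$ refer to the lens $I_\tau$, and $V_\tau=V(I_\tau)$.

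\begin{lemma}\label{optimal}
The maximum is attained at $\nu^*=(p+u_1^*,\dots,p+u_l^*)$, where the $u_i^*\in V_\tau^\perp$ have Gram matrix $\Gamma_l$. If a completion $\nu=(z_1,\dots,z_l)$ has $\log\det(\tau\cup\nu)\geq\Phi(\tau)-\gamma$ with $\gamma\leq1$, then
\[
	\dist(z_i,V_\tau)^2=v+O^*(\gamma)
	\qquad\text{and}\qquad
	|z_i-z_{i'}|^2=e+O^*(\sqrt\gamma)\quad\text{for } i\neq i' .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{rim}(ii), $\nu^*$ is a completion. Given any completion $\nu$, let $u_i$ be the projection of $z_i$ to $V_\tau^\perp$, and let $\Gamma$ be the Gram matrix of the $u_i$. Then $\det(\tau\cup\nu)=\det\tau\cdot\det\Gamma$. We have $\Gamma_l^{-1}=\alpha\,\Id+\beta\,(l\,\Id-\one\one^T)$, with $\alpha=1/(e/2+lb)$ and $\beta=2b\alpha/e$. Let $\mu_1,\dots,\mu_l$ be the eigenvalues of $\Gamma_l^{-1}\Gamma$. Expanding $l-\tr(\Gamma_l^{-1}\Gamma)$ gives
\[
	\log\frac{\det\Gamma_l}{\det\Gamma}
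	=\sum_i(\mu_i-1-\log\mu_i)+\alpha\sum_i(v-|u_i|^2)+\beta\sum_{i<i'}(e-|u_i-u_{i'}|^2).
\]
Every term is non-negative: for the second sum use Lemma~\ref{rim}(i), and for the third note that $\beta=0$ or $e=1$. So $\nu^*$ is optimal. If the left side is at most $\gamma$, then $v-|u_i|^2=O^*(\gamma)$ and $\Gamma=\Gamma_l+O^*(\sqrt\gamma)$. Finally, $|z_i-u_i-p|^2\leq v-|u_i|^2$ by Lemma~\ref{rim}(i), which gives the claim about distances.
\end{proof}

The next lemma says that if deleting a vertex increases $\Phi$, then so does replacing that vertex by points near the rim.

\begin{lemma}\label{exchange}
Let $x\in\tau$ and $\tau'=\tau\setminus\{x\}$. Suppose that $\Phi(\tau')\geq\Phi(\tau)+g$, where $0<g\leq1$. Let $w\leq\eta^Ag^2$, where $A$ is large enough in terms of $j$. Then $\Phi(\tau'\cup\nu)>\Phi(\tau)$ for every simplex $\nu$ of $W(I_\tau,w)$ with $l$ vertices.
\end{lemma}

\begin{proof}
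Describe a tuple $(z_0,\dots,z_l)$ by a vector $\by$ with the following coordinates: the projections $p_i$ of the $z_i$ to $V_{\tau'}$, the numbers $a_i=|z_i|^2$, and the numbers $e_{ii'}=|z_i-z_{i'}|^2$. The Gram matrix of the projections to $V_{\tau'}^\perp$ is
\[
	\Gamma(\by)_{ii'}=\tfrac12(a_i+a_{i'}-e_{ii'})-\langle p_i,p_{i'}\rangle .
\]
Conversely, every $\by$ with $\Gamma(\by)$ positive definite comes from a tuple, which is unique up to an orthogonal map fixing $V_{\tau'}$ pointwise. The map $\Gamma$ is concave for the semidefinite order, so $E(\by)=\log\det\Gamma(\by)$ is concave on this convex domain. The tuple is a completion of $\tau'$ exactly when all $e_{ii'}\leq1$ and each pair $(p_i,a_i)$ lies in a fixed convex polyhedron.

Let $\by^*$ and $\by$ describe $(x,\nu^*)$ and $(x,\nu)$. The points of $\nu$ project to within $w$ of $p$ in $V_\tau$, and $x\in V_\tau$. It follows that $\by=\by^*+O^*(w)$. The submatrix of $\Gamma(\by^*)$ belonging to $\nu^*$ dominates $\Gamma_l$, so its eigenvalues are at least $\eta$. There are two cases.

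First, suppose that the squared distance from $x$ to $V_{\tau'}+\operatorname{span}\nu^*$ is less than $\rho^2/2$. Then $\Phi(\tau)\leq\log\det(\tau'\cup\nu^*)+\log(\rho^2/2)$. By Lemmas~\ref{optimal} and~\ref{rim},
\[
	\Phi(\tau'\cup\nu)=\log\det(\tau'\cup\nu)+\log v(I_{\tau'\cup\nu})
	\geq\log\det(\tau'\cup\nu^*)-O^*(w)+\log\rho^2 ,
\]
and this exceeds $\Phi(\tau)$.

Otherwise $\det\Gamma(\by^*)\geq\eta^C$. As the entries are at most $R^2$, all eigenvalues of $\Gamma(\by^*)$ are at least $\eta^C$. So the first two derivatives of $E$ are $O^*(1)$ within distance $\eta^C$ of $\by^*$. Let $\by^\circ$ describe an optimal completion of $\tau'$. Write $\by^\circ-\by^*=\Delta_0+\Delta_1$, where $\Delta_0$ involves only the coordinates $(p_0,a_0)$ and $\Delta_1$ involves only the others. By concavity,
\[
	\langle\nabla E(\by^*),\Delta_0+\Delta_1\rangle\geq E(\by^\circ)-E(\by^*)=\Phi(\tau')-\Phi(\tau)\geq g .
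\]
For small $u>0$, the vector $\by^*+u\Delta_1$ describes $x$ together with a completion of $\tau$. Since $\nu^*$ is optimal, $\langle\nabla E(\by^*),\Delta_1\rangle\leq0$. Therefore $\langle\nabla E(\by^*),\Delta_0\rangle\geq g$. As $\Delta_0=O^*(1)$, Taylor's theorem gives
\[
	E(\by+u\Delta_0)\geq E(\by^*)+ug-O^*(u^2)-O^*(w)\qquad\text{for } 0\leq u\leq\eta^C .
\]
Take $u=\eta^Cg$ with $C$ large, and then $A$ large. We get $E(\by+u\Delta_0)>E(\by^*)$. The vector $\by+u\Delta_0$ differs from $\by$ only in $(p_0,a_0)$, and this pair stays in the polyhedron by convexity. So it describes a tuple $(x',\nu)$ in which $x'$ is a completion of $\tau'\cup\nu$. Hence $\Phi(\tau'\cup\nu)\geq\log\det\tau'+E(\by+u\Delta_0)>\Phi(\tau)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lens-acyclic}]
Suppose first that $d\geq2j+3$. For a large $A$, define $w_0=\eta^A$, $\gamma_i=w_i^5$ and $w_{i+1}=\gamma_i^3$. For each $q$ with $-1\leq q\leq j-t$, and each simplex $\tau$ with $|\tau|\leq q+1$, we require that
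\begin{equation}\label{event}
	\tilde H_{q-|\tau|}\big(W(I_\tau,w_{|\tau|})\big)=0 .
\end{equation}
The points of $\tau$ lie in $V_\tau$, so they are not vertices of this complex. We may therefore condition on them and apply Lemma~\ref{rim-complex} to the other points. Each $w_i$ that occurs is at least $\eta^C$, and $\log N\leq\log(N(\rho/R)^d)+\eta^{-C}$. So, by a union bound, \eqref{event} holds for all $q$ and $\tau$ with probability at least $1-\delta$. The case $q=-1$ shows that $Z\cap I$ is non-empty.

Let $\zeta$ be a non-zero $q$-cycle, with $0\leq q\leq j-t$. Let $\Phi_0$ be the least value of $\Phi$ on the $q$-simplices in its support, and let $\sigma$ attain this value. Choose $\tau\subseteq\sigma$ minimal under inclusion such that
\[
	\Phi(\tau)\leq\Phi_0+\gamma_{|\tau|} .
\]
Such a face exists because $\sigma$ qualifies. Note that $\Phi(\tau)\geq\Phi(\sigma)=\Phi_0$, by the definition of $\Phi$.

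Write $\zeta=\tau*c+\zeta'$, where no simplex of $\zeta'$ contains $\tau$. Then $c$ is a cycle of degree $q-|\tau|$. Each simplex $\nu$ of $c$ has $\Phi(\tau\cup\nu)\geq\Phi_0\geq\Phi(\tau)-\gamma_{|\tau|}$. So $\nu$ is part of a completion of $\tau$ that is within $\gamma_{|\tau|}$ of optimal, and by Lemma~\ref{optimal} it belongs to $W(I_\tau,w_{|\tau|})$. By \eqref{event}, $c=\partial c'$ for a chain $c'$ of that complex. If $\tau$ is empty, then $\zeta$ is a boundary. If not, $\zeta$ is homologous to
\[
	\zeta-(-1)^{|\tau|}\partial(\tau*c')=\zeta'-(-1)^{|\tau|}\,\partial\tau*c' .
\]
By minimality of $\tau$, each $x\in\tau$ satisfies $\Phi(\tau\setminus\{x\})>\Phi_0+\gamma_{|\tau|-1}\geq\Phi(\tau)+\gamma_{|\tau|-1}/2$. By Lemma~\ref{exchange}, every simplex of $\partial\tau*c'$ has $\Phi>\Phi(\tau)\geq\Phi_0$. Thus we have removed $\sigma$ from the cycle, and have introduced only simplices with a strictly larger value of $\Phi$. The complex is finite, so this procedure terminates, and $\zeta$ is a boundary.

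It remains to treat $d<2j+3$. Here we use a familiar dismantling argument; compare \cite{hausmann,muller-stehlik}. As $d$ is bounded and $N\geq\eta^{-C}\log(1/\delta)$, with probability at least $1-\delta$ every ball of radius $\eta^4/16$ contained in $B(0,R)$ meets $Z$. By Lemma~\ref{rim}(ii), $I$ contains $B(p,\eta^2/2)$. Delete the points of $Z\cap I$ in order of decreasing distance from $p$. Let $y$ be the next point, and suppose that $|y-p|\geq\frac12$. Put $u=\eta^2/8$ and $y'=y+u(p-y)$. Every remaining point $z$ with $|z-y|<1$, including $y$ itself, satisfies
\[
	|z-y'|^2\leq(1-u)|z-y|^2+u^2|y-p|^2<1-u/2 .
\]
The ball $B(y',u\eta^2/2)$ lies in $I$ by convexity, so it contains a point of $Z\cap I$. This point is closer to $p$ than $y$ is, and it is within distance less than $1$ of every such $z$. So the link of $y$ is a cone, and deleting $y$ preserves the homotopy type. At the end we are left with the points of $Z\cap I$ in $B(p,\frac12)$, which form a non-empty simplex.
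\end{proof}

\section{The region above the boundary curves}\label{above}

In this section we prove Theorem~\ref{main}. An outlier of large degree cannot be too far from $M$, so the common neighbours of a simplex include a sampled lens. Proposition~\ref{lens-acyclic} then shows that small cycles have small fillings, and the theorem follows by the method of acyclic carriers.

Let $\eta=c\,\eps/d$, where $c>0$ is small in terms of $j$. By taking the constant in Theorem~\ref{main} large, we may assume that $s\leq\eta^{20}S$, and that $L\geq\eta^{-C}\log(n/\delta)$ for any $C=C(j)$ that we need. Call $s$ \define{admissible} if $s\leq\eta^{20}S$ and $K(s)\geq L$. Write $\Pi$ for nearest-point projection to $M$, and put
\[
	\tilde F_s=n\,\omega_d\,s^d\tilde f,\qquad M^+=\{f\geq2^{-d}\sup f\}.
\]
Since $\theta_j\geq\frac14$, we have $\varphi_j(s,L)\geq\max(L,2^{-d}K(s))$. The constants implicit in $O(\cdot)$ are absolute.

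For $c\in M$, let $T_c$ be the affine tangent space and $\pi_c$ the projection to it. We use the following standard facts about reach \cite{federer,nsw}. A point $x\in M$ is within $|x-c|^2/2S$ of $T_c$. If $Q/S$ is small, then $M\cap B(c,Q)$ is a graph, with slope $O(Q/S)$, over a subset of $T_c$ that contains the disc of radius $Q/2$ about $c$. Combined with the Lipschitz hypothesis, these facts give the next lemma.

\begin{lemma}\label{flat}
Let $s\leq\eta^{10}S$ and $c\in M$. The \define{patch} $M\cap B(c,s/\eta^2)$ lies within $\eta^2s$ of $T_c$, and is a graph over a set containing the disc of radius $s/(2\eta^2)$. On the patch, $\tilde f$ varies by a factor of at most $1+\eta$. The projection of the measure on the patch has density at most $(1+\eta)\tilde f(c)$. If $c\in M^+$, then $f=\tilde f$ on the patch, and the projected density is at least $(1-\eta)f(c)$.
\end{lemma}

Applying the lemma at scale $s/\eta^{10}$, at a point where $f$ is close to its supremum, we see that every admissible $s$ satisfies
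\begin{equation}\label{n-large}
	L\leq K(s)\leq\eta^{10d}\,n .
\end{equation}
To treat all scales at once, we assign to each admissible $s$ a \define{grid scale} $u$, such that $u^2$ is an integer power of $1+\eta/3$ and
\[
	1+\eta/2\leq s^2/u^2\leq1+\eta .
\]
By \eqref{n-large}, only $O(\eta^{-1}\log n)$ grid scales occur. For each of them, fix a maximal $u$-separated subset $\mathcal N_u$ of $M^+$. The balls of radius $u/2$ about its points are disjoint and have measure at least $6^{-d}/n$. So $|\mathcal N_u|\leq6^dn$.

\begin{lemma}\label{degrees}
There is an absolute constant $C_0$ such that, with probability at least $1-\delta/2$, the following holds. Let $s$ be admissible, and let $y\in\bbR^D$ be at distance $hs<s$ from $M$. Then
\[
	|X\cap B(y,s)|\leq\max\Big(L,\ \tilde F_s(\Pi y)\,(1-h^2+C_0\eta)^{d/2}\Big).
\]
If $\Pi y\in M^+$ and the number $F_s(\Pi y)\,(1-h^2-C_0\eta)_+^{d/2}$ is at least $L$, then this number is a lower bound for $|X\cap B(y,s)|$.
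\end{lemma}

\begin{proof}
Let $c\in M$ be within $2s$ of $y$. By Lemma~\ref{flat}, $M\cap B(y,s)$ is sandwiched between the parts of the patch lying over two discs of $T_c$, with squared radii $s^2(1-h^2\pm\eta)_+$. At a further cost of $O(\eta)s^2$ in the squared radii, we can take these discs from a family of size $\exp(\eta^{-3})$ that depends only on $c$ and the grid scale. Let $E$ be the expected number of sample points over one such disc. Except with probability $e^{-\Omega(\eta^2L)}$, the actual number is at most $\max(L,(1+\eta)E)-1$, and it is at least $(1-\eta)E$ if $E\geq L$. Lemma~\ref{flat} estimates $E$, and factors $1\pm O(\eta)$ are absorbed by increasing $C_0$.

For the lower bound, take a union bound over the grid scales, the points $c\in\mathcal N_u$, and the discs. For the upper bound we may assume that $B(y,s)$ contains a sample point. So we let $c$ range over the $n$ sample points, conditioning on each in turn.
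\end{proof}

From now on, $\DR(s,k)$ means $\DR(X\cup\mathcal O)(s,k)$. If $k\geq k_0$, then each vertex $y$ of this complex has at least $k-m>L$ neighbours in $X$. So it is at some distance $hs<s$ from $M$, and Lemma~\ref{degrees} gives
\begin{equation}\label{vertex}
	\tilde F_s(\Pi y)\,(1-h^2+C_0\eta)^{d/2}\ \geq\ k-m\ \geq\ (1+\eps)\,\varphi_j(s,L).
\end{equation}

\begin{lemma}\label{filling}
With probability at least $1-\delta$, the conclusion of Lemma~\ref{degrees} holds, and so does the following, for all admissible $s$ and all $\mathcal O$. Let $k\geq k_0$, let $x\in M$ satisfy $F_s(x)\geq(1+\eps/4)k$, and let $s/\sqrt\eta\leq Q\leq s/(2\eta)$. Then every cycle of $\DR(s,k)$ of degree $-1,\dots,j$ supported in $B(x,Q)$ bounds a chain of $\DR(s,k)$ supported in $B(x,Q+5s)$.
\end{lemma}

\begin{proof}
We first define the event. Fix a grid scale $u$, a point $c\in\mathcal N_u$, and an integer $R\in[\eta^{-1/2},\eta^{-1}]$. Take $u$ as the unit of length, and identify $(T_c,c)$ with $(\bbR^d,0)$. Put
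\[
	\rho^2=\big(L/F_u(c)\big)^{2/d}+\eta,\qquad r^2=\rho^2+\theta_j+2\eta ,
\]
and ignore the triple $(u,c,R)$ if $r>1$. By Lemma~\ref{flat} and rejection sampling, a subset of $X$ in the patch projects to a set $Z$ of independent uniform points of $B(0,R)$. Their number $N$ is binomial with mean $(1-\eta)F_u(c)R^d$. So $N(\rho/R)^d\geq L/2$, except with probability $e^{-\Omega(L)}$.

Fix an $\eta^3$-net $G$ in $B(0,R)$ with at most $(3/\eta^4)^d$ points. Each subset of $G$ with at most $j+1$ points and squared diameter at most $1+2\eta$ is the set of centres of a lens, with radii $r$. We require the conclusion of Proposition~\ref{lens-acyclic} for all these lenses and all triples $(u,c,R)$. The logarithm of the number of requirements is at most $\eta^{-C}\log n$. So they all hold with probability at least $1-\delta/2$. This event does not involve $\mathcal O$.

Now let $s,k,x,Q$ be as in the statement, and let $u=1$ be the grid scale of $s$. We have $x\in M^+$, so there is $c\in\mathcal N_u$ within distance $1$ of $x$. Put $R=\lceil Q\rceil+1$. Let $Y$ be the set of vertices of $\DR(s,k)$ that lie in $B(c,R+1)$ and project into $B(0,R)$. This set contains the support of the cycle, and lies in $B(x,Q+5s)$. It suffices to show that $\VR(Y)(s)$ is $j$-acyclic.

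We have $k\leq F_s(c)\leq K(s)$ and $\theta_j\geq\frac14$. Hence
\[
	1\geq\Big(\frac{(1+\eps)\varphi_j(s,L)}{F_s(c)}\Big)^{2/d}
	\geq\theta_j+\Big(\frac L{F_s(c)}\Big)^{2/d}+\frac\eps{4d}
	\geq r^2+\frac{\eps}{4d}-O(\eta).
\]
So $r\leq1$, and the triple $(u,c,R)$ was not ignored. Combining this display with \eqref{vertex} gives $1-h^2\geq r^2+\eps/(4d)-O(\eta)$ for each $y\in Y$. Since $\eta$ is small compared to $\eps/d$, we conclude that
\begin{equation}\label{height}
	\dist(y,T_c)^2\leq1-r^2\qquad\text{for all } y\in Y .
\end{equation}
By Lemma~\ref{degrees}, each sample point lying over $Z$ has at least $(1-O(d\eta))F_s(x)\geq k$ neighbours. So these points belong to $Y$.

For $y\in Y$, choose $g(y)\in G$ within $\eta^3$ of $\pi_cy$. If $\tau$ is a simplex of $\VR(Y)(s)$, then $g(\tau)$ has squared diameter at most $1+2\eta$. Put $I(\tau)=B(0,R)\cap\bigcap_{y\in\tau}B(g(y),r)$. Define a complex $\Sigma$ on the disjoint union $Y\sqcup Z$, whose simplices are the sets $\tau\sqcup\nu$ with
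\[
	\tau\in\VR(Y)(s),\qquad\nu\in\VR(Z\cap I(\tau))(1).
\]
Filter its chain complex by $|\tau|$. The successive quotients are direct sums of the chain complexes of $\VR(Z\cap I(\tau))(1)$, shifted up by $|\tau|$. These have no homology in degrees at most $j$. For $|\tau|\leq j+1$ this is our event, and for larger $\tau$ there are no chains in those degrees. So $\Sigma$ is $j$-acyclic.

Finally, map $Y\sqcup Z$ to $Y$ by fixing $Y$ and sending each $z\in Z$ to the sample point lying over it. This map is simplicial from $\Sigma$ to $\VR(Y)(s)$. Indeed, if $|z-g(y)|<r$, then by \eqref{height} the squared distance between the images of $y$ and $z$ is at most
\[
	(r+\eta^3)^2+\big(\sqrt{1-r^2}+\eta^2s\big)^2<1+\eta/2\leq s^2 .
\]
If $|z-z'|<1$, the squared distance between their images is less than $1+4\eta^4s^2<s^2$. So $\VR(Y)(s)$ is a retract of $\Sigma$, and it is $j$-acyclic.
\end{proof}

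\begin{proof}[Proof of Theorem~\ref{main}]
Assume the event of Lemma~\ref{filling}, and put $Q_0=s/\sqrt\eta$. We compute the homology of open subsets of $M$ with small singular simplices, meaning those of diameter at most $Q_0$.

Let $k\geq k_0$. Order $X\cup\mathcal O$, realize each simplex of $\DR(s,k)$ linearly in $\bbR^D$, and compose with $\Pi$. The linear simplex lies within $2s$ of $M$, so the result is a small singular simplex. This defines a chain map $\Pi_\#$ that commutes with inclusions. By \eqref{vertex}, each vertex $y$ has $\tilde F_s(\Pi y)\geq(1-O(d\eta))(k-m)\geq2^{-d}K(s)$, so $\Pi y\in M^+$. By Lemma~\ref{flat}, $\Pi_\#$ takes values in $\{F_s>k^-\}$. This gives the first map of (b).

For the second map, let $\Delta$ be a small singular simplex, and put $k(\Delta)=\min_\Delta F_s/(1+\eps/4)$. This number does not decrease when we pass to a face. For all $\Delta$ of dimension at most $j+1$ with $k(\Delta)\geq k_0$, we construct a chain $\Psi(\Delta)$ of $\DR(s,k(\Delta))$ such that $\partial\Psi(\Delta)=\Psi(\partial\Delta)$. It will be supported within $2(\dim\Delta+1)Q_0$ of a point of $\Delta$. Let $\Psi$ be the identity in degree $-1$, and proceed by induction. The cycle $\Psi(\partial\Delta)$ is supported within $(2\dim\Delta+1)Q_0$ of any point of $\Delta$, and Lemma~\ref{filling} provides the filling $\Psi(\Delta)$. All radii in this proof are at most $C(j)Q_0$, which is below $s/(2\eta)$ since $\eta$ is small. If $\Delta$ lies in $\{F_s>k\}$, then $k(\Delta)\geq k^-$. So $\Psi$ induces the second map of (b). As $\Psi$ does not depend on $k$, this map is natural.

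We now compare the composites with the inclusions. Suppose that $k'=(k^-)^-$ is at least $k_0$. For each simplex $\sigma$ of $\DR(s,k)$ of dimension at most $j$, we construct a chain $P(\sigma)$ of $\DR(s,k')$, supported within $C(j)Q_0$ of $\sigma$, such that
\[
	\partial P(\sigma)=\Psi\Pi_\#(\sigma)-\sigma-P(\partial\sigma).
\]
Let $P$ be zero in degree $-1$. By induction, the right side is a cycle supported near $x=\Pi y$, for any vertex $y$ of $\sigma$. Since $F_s(x)>k^-\geq(1+\eps/4)k'$, Lemma~\ref{filling} provides $P(\sigma)$. So $\Psi\Pi_\#$ and the inclusion agree on $H_i$ for $i\leq j$.

The same induction applies to $\Pi_\#\Psi$. In place of Lemma~\ref{filling}, we use that the part of a patch lying over a disc is contractible. The resulting homotopy moves a simplex of $\{F_s>k\}$ only within a patch on which $F_s>(1-\eta)k$. This proves (b).

In the situation of (a), we have $F_s\geq(1+\eps/4)k$ everywhere. So $\Psi$ is defined on all small simplices of $M$ of dimension at most $j+1$, and takes values in $\DR(s,k)$. The homotopy $P$ can also be constructed in $\DR(s,k)$. Hence $\Pi_\#$ and $\Psi$ induce inverse isomorphisms on $H_i$ for $i\leq j$.
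\end{proof}

\begin{remark}\label{coefficients}
Rational coefficients were needed only for Theorem~\ref{garland}. The last part of the proof of Proposition~\ref{lens-acyclic} works for any fixed $d$, and shows that the sampled lens is contractible. So Theorem~\ref{main} holds with arbitrary coefficients if $C$ is allowed to depend on $d$ as well as $j$.
\end{remark}

\section{The region below the boundary curves}

We now place outliers so as to create a false class. They form the boundary of a cross-polytope, one facet of which is a regular simplex lying as far from $M$ as the degree threshold allows. We keep the notation of Section~\ref{above}.

\begin{proof}[Proof of Theorem~\ref{converse}]
Since $K(s)\geq k_1\geq L$, the scale $s$ is admissible. Take it as the unit of length, and assume the conclusion of Lemma~\ref{degrees}. Write $K=K(s)$ and $L'=\frac1{20}\log n$, and put
\[
	a=\min\big(1,\ \theta_j+(L'/K)^{2/d}\big),\qquad h=\sqrt{1-a+10\eta}.
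\]
Then $a\geq\frac14$ and $k_1=(1-\eps)Ka^{d/2}$.

For $c\in M$, choose a unit normal vector $\xi$ at $c$. Choose tangent vectors $v_0,\dots,v_j$ that form a regular simplex centred at the origin, with squared side length $1-\eta$; then $|v_i|^2=(1-\eta)\theta_j$. These choices are possible because $j\leq d<D$. Let $\mathcal O_c$ consist of the points
\[
	x_i=c+v_i+h\xi,\qquad y_i=c-v_i+(h-\sqrt{2\eta})\,\xi\qquad(0\leq i\leq j).
\]
For $i\neq i'$, we have $|x_i-x_{i'}|^2=|y_i-y_{i'}|^2=1-\eta$, and
\[
	|x_i-y_{i'}|^2=(1-\eta)\tfrac{j-1}{j+1}+2\eta<1,\qquad
	|x_i-y_i|^2=4(1-\eta)\theta_j+2\eta>1 .
\]
So $\VR(\mathcal O_c)(1)$ is the boundary of a cross-polytope, which is a $j$-sphere. Its projection to $M$ lies in a contractible part of the patch. By Lemma~\ref{degrees}, each of its vertices has at least $K(a-O(\eta))^{d/2}\geq k_1$ neighbours in $X$. So the sphere is a subcomplex of $\DR(X\cup\mathcal O_c)(1,k)$ for every $k\leq k_1$.

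Let $U_c=M\cap\bigcap_iB(x_i,1)$. If $U_c$ contains no sample point, then $\{x_0,\dots,x_j\}$ is a maximal simplex, and the fundamental cycle of the sphere cannot be a boundary. It remains to find such a $c$.

Averaging the inequalities $|z-x_i|^2<1$ and using Lemma~\ref{flat}, we see that each $z\in U_c$ satisfies
\[
	|\pi_cz-c|^2<1-(1-\eta)\theta_j-(h-\eta^2)^2\leq(L'/K)^{2/d}-9\eta .
\]
If the right side is not positive, then $U_c$ is empty and we are done. Otherwise, by \eqref{n-large}, we have $K\leq\eta^{-d}\log n\leq n^{1/10}\log n\leq n^{1/4}$. The set $U_c$ lies in $B(c,2)$ and has measure at most $2L'/n$. So it misses $X$ with probability at least $e^{-4L'}=n^{-1/5}$.

Let $c$ range over a maximal $4$-separated subset of $M$. A ball of radius $4$ has measure at most $2\cdot4^dK/n$, so there are at least $n^{1/2}$ such points. The sets $U_c$ are disjoint, and so the numbers $|X\cap U_c|$ are negatively associated \cite{dubhashi-ranjan}. The probability that all of them are positive is therefore at most
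\[
	(1-n^{-1/5})^{n^{1/2}}\leq e^{-n^{3/10}}\leq e^{-K}\leq e^{-L}\leq\delta/2 . \qedhere
\]
\end{proof}

\section{Conclusions}

At small scales, the robustness of degree-Rips in homological degree $j$ is governed by one configuration: a regular $j$-simplex of outliers with no common neighbour in the sample. The curve $\varphi_j$ marks where this configuration becomes possible. Its two terms account for the distance of the outliers from the manifold and for the sparsity of the sample, and they add as squared radii. For choosing a slice, the lesson is that $k$ should grow with $s$, so as to stay between $\varphi_j$ and the typical degree.

The results have limitations. The polynomial factors in $d/\eps$ have large degree, and we have not tried to reduce it. We do not treat manifolds with boundary or scales comparable to the reach, both of which occur in the calculation for the annulus \cite{rolle}. We also do not know whether Theorem~\ref{main} holds over the integers with $C$ independent of $d$. Every step of the proof other than Lemma~\ref{rim-complex} works with arbitrary coefficients, so it would be enough to rule out torsion in the rim complexes. Finally, it would be interesting to find the corresponding curve for the fundamental group in high dimension, and to know whether it differs from $\varphi_1$.

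\end{document}
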